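\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
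\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\title{A short proof of the stochastic Taylor expansion for Volterra equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Taylor expansion with explicit
remainder for nonlinear stochastic Volterra equations, due to Cuchiero, Hager,
Pachschw\"oll and Pelizzari. Both the coefficients and the iterated integrals
factor into one operator per letter of a growing alphabet, so the expansion is a
telescoping sum. One fixed-time moment inequality constructs all the integrals,
with no H\"older condition on the kernel. The same argument covers controlled
equations and path-dependent functionals, and it bounds the remainder in $L^p$.
\end{abstract}

\maketitle

\section{Introduction}

A stochastic Taylor formula writes a smooth function of the solution of an
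equation as a finite combination of iterated integrals of the driver, plus an
explicit remainder. Cuchiero, Hager, Pachschw\"oll and Pelizzari~\cite{CHPP}
recently established such a formula for the Volterra equation
\begin{equation}\label{eq:sve}
 Y_t=\xi+\sum_{i=1}^m\int_0^tV_i(Y_s)\dd Z^{t,i}_s,
 \qquad 0\le t\le T,\quad \xi\in\RR^k .
\end{equation}
Here $Z^t_s=\int_0^sK(t,u)\dd X_u$, where $X$ is an It\^o process and $K$ is a
square-integrable kernel that may be singular. Their main result,
\cite[Theorem~3.5]{CHPP}, reads
\begin{equation}\label{eq:intro}
 f(Y_t)=f(\xi)+\sum_{n=1}^N\sum_{\ba\in\Lambda^n_\bbA}
 \bV^\ba(f)(\xi)\,\bZ^\ba_{0,t}+R^N(t),
\end{equation}
with elementary differentials $\bV^\ba(f)$, the It\^o Volterra signature $\bZ$,
and a remainder given by iterated integrals of order $N+1$. The purpose of this
note is to simplify its proof.

When $K\equiv\mathrm{Id}$, the formula takes a few lines to prove. The
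coefficient of a word is a product of differential operators, and its iterated
integral is a product of integration operators. It\^o's formula adds one letter,
and the sum over all words telescopes.

For a general kernel, $Y$ need not be a semimartingale. One works instead with
\begin{equation}\label{eq:twoparam}
 Y^\tau_s=\xi+\sum_{i=1}^m\int_0^sV_i(Y_u)\dd Z^{\tau,i}_u,
 \qquad 0\le s\le\tau\le T,
\end{equation}
which is a semimartingale in $s$ for fixed $\tau$. Two complications follow. The
first is algebraic: an index $\ba$ now carries a map that records where each
kernel is evaluated. In~\cite{CHPP}, each step of the induction prepends a letter
and shifts this map. This calls for a recursion formula for $\bV^\ba$ and a
re-indexing of the remainder, both supplied by \cite[Proposition~2.12]{CHPP} and
its proof. The second is analytic: the inner integrals depend on the outer
integration times through the kernel. In \cite[Theorem~2.29]{CHPP} their running
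suprema are controlled by means of auxiliary integrals with $2n$ external
parameters, H\"older norms, and the Kolmogorov--Chentsov theorem at every level.

None of this is needed for~\eqref{eq:intro}. Read backwards, an index $\ba$ is a
plain word $\alpha_1\cdots\alpha_n$ whose $j$-th letter comes from an alphabet
that grows with $j$. If each letter is given its own space variable, then
\begin{equation}\label{eq:factor}
 \bV^\ba(f)=D_{\alpha_n}\cdots D_{\alpha_1}f,
 \qquad
 \bZ^\ba=J_{\alpha_1}\cdots J_{\alpha_n}1,
\end{equation}
for differential operators $D_\alpha$ and integration operators $J_\alpha$ that
do not depend on the rest of the word. Moreover, each $J_\alpha$ is bounded once
the supremum over time is kept outside the expectation. The classical telescoping
argument then applies as it stands.

In summary, the note contains the following.
\begin{itemize}
\item A proof of~\eqref{eq:intro} under the hypotheses of~\cite{CHPP}, together
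with its deterministic version \cite[Theorem~3.1]{CHPP}. It consists of
Lemma~\ref{lem:D}, Lemma~\ref{lem:J} and the telescoping sum in
Section~\ref{sec:main}, and it uses no result of~\cite{CHPP}.
\item The expansion for path-dependent functionals \cite[Theorem~3.7]{CHPP},
obtained by adding one letter (Section~\ref{sec:functional}).
\item Moment bounds for the signature and the remainder
(Section~\ref{sec:bounds}). They hold for all kernels allowed in
\cite[Theorem~3.5]{CHPP}, a class which estimates by running suprema cannot cover
(Appendix~\ref{sec:example}).
\end{itemize}
We do not revisit the shuffle, continuity and universality results
of~\cite{CHPP}, nor its infinite series for expectations.

\subsection*{Related works and literature}

Expansions indexed by words go back to Chen~\cite{Chen} and
Fliess~\cite{Fliess}. The It\^o case is due to Platen and Wagner~\cite{PW}, and
our telescoping step is the classical one; see \cite[Chapter~5]{KP}. The link
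between products of vector fields and trees, which underlies the evaluation maps,
is due to Cayley~\cite{Cayley}. Functionals of diffusions were expanded by
Litterer and Oberhauser~\cite{LO}.

Iterated kernel integrals appear in Volterra rough path theory~\cite{HT}, as a
feature map in~\cite{HHPT}, and in the solution of linear stochastic Volterra
equations~\cite{Hamaguchi}. Ali, Feng and Tindel~\cite{AFT} develop a tree
algebra for signatures closely related to those of~\cite{CHPP}. The inequality in
Lemma~\ref{lem:J} is a form of the standard fixed-time estimate for stochastic
convolutions, as in the proof of \cite[Lemma~2.4]{ALP}.

Apart from~\cite{CHPP}, the closest work is that of Feng and Zhang
\cite[Section~2]{FZ}. They derive a Stratonovich expansion for regular kernels
from the functional It\^o formula for the process~\eqref{eq:twoparam}, due to
Viens and Zhang~\cite{VZ}. They already count the integration times backwards,
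and they estimate their remainder through fixed-time second moments. We borrow
both devices. The basic step, a finite-dimensional It\^o formula in the lower
variable of~\eqref{eq:twoparam}, is that of~\cite{CHPP}. What we add is the
factorization~\eqref{eq:factor} into operators on fixed spaces, which replaces
the index calculus and the regularity theory around that step.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and $\Delta^n_{s,t}=\{s<r_1<\dots<r_n<t\}$. The
space $C^r_b$ consists of the functions whose derivatives of order $0,\dots,r$
are bounded and continuous. Throughout,
$V_1,\dots,V_m\in C_b^\infty(\RR^k;\RR^k)$. We fix a filtered probability space
satisfying the usual conditions and carrying a $d$-dimensional Brownian motion
$B$, and we write $\|\cdot\|_p$ for the norm of $L^p(\PP)$.

A process $h(\theta,u)$ with a Euclidean parameter $\theta$ is
\emph{progressive} if, for every $s$, its restriction to $u\le s$ is
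$\mathrm{Borel}\otimes\cF_s$-measurable in $((\theta,u),\omega)$. Besides It\^o's
formula and the Burkholder--Davis--Gundy (BDG) inequality, we use one standard
fact, which is already needed to state~\eqref{eq:intro}; see~\cite{SY} and
\cite[Theorem~17.25]{Kallenberg}.
\begin{itemize}
\item[(P)] If $h$ is progressive and $\int_0^T|h(\theta,u)|^2\dd u<\infty$ a.s.\
for each $\theta$, then $\int_0^sh(\theta,u)\cdot\dd B_u$ has a version that is
progressive and, for each $\theta$, a.s.\ continuous in $s$.
\end{itemize}
The analogue for Lebesgue integrals follows from Fubini's theorem. We always take
such versions.

\section{Volterra signatures as products of operators}

We treat the indices, the coefficients and the integrals in turn. In each case we
recall the definition from~\cite{CHPP} and rewrite it letter by letter.

\subsection{Words and evaluation maps}

Let $\cA=[m]$ and $\bbA=\cA\cup\{[i,j]:i,j\in\cA\}$, with $|i|=1$ and
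$|[i,j]|=2$. The set $\Lambda^n_\bbA$ consists of all
$\ba=(i_1\cdots i_n,\bsigma)$, where $i_\ell\in\bbA$ and
$\bsigma=(\sigma_1,\sigma_2)$ is a pair of maps $[n]\to[n+1]$ such that
\[
 \sigma_1(\ell),\sigma_2(\ell)>\ell,
 \qquad \sigma_1(\ell)=\sigma_2(\ell)\ \text{ if }|i_\ell|=1 .
\]
The subset with all $i_\ell\in\cA$ is denoted by $\Lambda^n_\cA$.

\begin{definition}
The \emph{simple letters} and the \emph{letters} of level $n\ge1$ form the sets
\[
 S_n=[m]\times\{0,\dots,n-1\},\qquad
 A_n=S_n\cup\{[\beta,\beta']:\beta,\beta'\in S_n\}.
\]
Letters of different levels are regarded as distinct. A \emph{word} of length $n$
is an element $w=\alpha_1\cdots\alpha_n$ of $W_n=A_1\times\dots\times A_n$, and
$W_0$ consists of the empty word.
\end{definition}

Put $\bar\ell=n+1-\ell$, and associate with $\ba\in\Lambda^n_\bbA$ the word with
letters
\begin{equation}\label{eq:dictionary}
 \alpha_{\bar\ell}=
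 \begin{cases}
 \big(i,\overline{\sigma_1(\ell)}\big)&\text{if }i_\ell=i,\\[1mm]
 \big[\big(i,\overline{\sigma_1(\ell)}\big),
      \big(j,\overline{\sigma_2(\ell)}\big)\big]&\text{if }i_\ell=[i,j].
 \end{cases}
\end{equation}
The condition $\ell<\sigma_h(\ell)\le n+1$ says that
$0\le\overline{\sigma_h(\ell)}<\bar\ell$, and no condition links different
positions. So~\eqref{eq:dictionary} is a bijection from $\Lambda^n_\bbA$ to
$W_n$, and it maps $\Lambda^n_\cA$ onto $S_1\times\dots\times S_n$. From now on
$\ba$ and $w$ correspond in this way.

\subsection{Products of vector fields}

Set $\mathsf V^l_i=V^l_i$ and
$\mathsf V^{l,l'}_{[i,j]}=\frac12V_i^lV_j^{l'}$. The elementary differential of
\cite[Definition~2.10]{CHPP} is the following function of
$y_1,\dots,y_{n+1}\in\RR^k$:
\begin{equation}\label{eq:Va}
 \bV^\ba(f)=\sum_{l_1,\dots,l_n}
 \Bigg(\prod_{\ell=1}^n\prod_{h=1}^{|i_\ell|}
 \frac{\partial}{\partial y_{\sigma_h(\ell)}^{\,l_\ell^h}}\Bigg)
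 \Big[\mathsf V^{l_1}_{i_1}(y_1)\cdots\mathsf V^{l_n}_{i_n}(y_n)\,f(y_{n+1})\Big],
\end{equation}
where $l_\ell$ ranges over $[k]^{|i_\ell|}$. For any function $G$ of several
variables in $\RR^k$ we abbreviate $G(\xi,\dots,\xi)$ to $G(\xi)$.

\begin{definition}
For letters of level $n$, let
\[
 D_{(i,q)}=V_i(x_n)\cdot\nabla_{x_q},\qquad
 D_{[\beta,\beta']}=\tfrac12D_\beta D_{\beta'} .
\]
These operators turn functions of $x_0,\dots,x_{n-1}\in\RR^k$ into functions of
$x_0,\dots,x_n$. For $w=\alpha_1\cdots\alpha_n$ put
$D_w=D_{\alpha_n}\cdots D_{\alpha_1}$. We regard $f$ as a function of $x_0$.
\end{definition}

For instance, if $k=m=1$, the two simple words of length two give
\[
 D_{(1,0)(1,0)}f=V(x_2)V(x_1)f''(x_0),\qquad
 D_{(1,0)(1,1)}f=V(x_2)V'(x_1)f'(x_0).
\]

\begin{lemma}\label{lem:D}
If $f$ is of class $C^r$ with $r=\sum_\ell|i_\ell|$, then
$D_wf(x_0,\dots,x_n)=\bV^\ba(f)(x_n,\dots,x_0)$.
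\end{lemma}

\begin{proof}
The coefficients of $D_{\alpha_j}$ depend only on $x_j$. All derivatives to their
right in the product $D_{\alpha_n}\cdots D_{\alpha_1}$ are taken in
$x_0,\dots,x_{j-1}$. Hence every coefficient can be moved to the right, next to
$f$. The result is~\eqref{eq:Va} with $y_\ell=x_{\bar\ell}$.
\end{proof}

\subsection{Iterated integrals}

One class of drivers covers both settings of~\cite{CHPP}.

\begin{definition}
An \emph{admissible driver} is an $\RR^m$-valued process
\[
 Z^\tau_s=\int_0^sb(\tau,u)\dd u+\int_0^s\gamma(\tau,u)\dd B_u,
 \qquad 0\le s\le\tau\le T,
\]
where $b$ and $\gamma$ are progressive, vanish for $u>\tau$, and satisfy
\[
 \kappa_p:=\sup_{\tau\le T}\int_0^\tau
 \big(\|b(\tau,u)\|_p+\|\gamma(\tau,u)\|_p^2\big)\dd u<\infty
 \qquad\text{for all }p\ge2 .
\]
\end{definition}

\begin{example}\label{ex:drivers}
Let $Z^\tau_s=\int_0^sK(\tau,u)\dd X_u$.
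\begin{itemize}
\item[(a)] In \cite[Theorem~3.5]{CHPP}, one has
$\sup_\tau\int_0^\tau|K(\tau,u)|^2\dd u<\infty$, and $X$ is an It\^o process
whose drift and diffusion coefficients are bounded in every $L^p$, uniformly in
time. Then $\kappa_p\le C_p\sup_\tau\int_0^\tau(|K|+|K|^2)(\tau,u)\dd u<\infty$.
\item[(b)] In \cite[Theorem~3.1]{CHPP}, one has
$\sup_\tau\int_0^\tau|K(\tau,u)|\dd u<\infty$, and $X$ is a Lipschitz path. Then
$Z$ is admissible with $\gamma=0$ and deterministic $b=K\dot X$.
\end{itemize}
\end{example}

Fix an admissible driver, and let
$\TT_n=\{\bt=(t_0,\dots,t_n):T\ge t_0\ge\dots\ge t_n\ge0\}$. Denote by $\cX_n$
the space of real random fields $H$ on $\TT_n$, extended by zero, that are
progressive in $t_n$ with the other times as parameters and satisfy
\[
 \tn{H}_p:=\sup_{\bt\in\TT_n}\|H(\bt)\|_p<\infty\qquad\text{for all }p\ge2 .
\]
Two fields are identified if they agree a.s.\ at each fixed $\bt$.

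\begin{definition}
For letters of level $n$ and fixed $(t_0,\dots,t_{n-1})\in\TT_{n-1}$, define
semimartingales on $[0,t_{n-1}]$ by $M^{(i,q)}=Z^{t_q,i}$ and
$M^{[\beta,\beta']}=[M^\beta,M^{\beta'}]$. For $\alpha\in A_n$ and $H\in\cX_n$
put
\[
 (J_\alpha H)(t_0,\dots,t_{n-1})
 =\int_0^{t_{n-1}}H(t_0,\dots,t_{n-1},u)\dd M^\alpha_u .
\]
\end{definition}

\begin{lemma}\label{lem:J}
Each $J_\alpha$, $\alpha\in A_n$, is a well-defined linear map
$\cX_n\to\cX_{n-1}$. For $p\ge2$, with $c_p$ the BDG constant,
\begin{equation}\label{eq:Jbound}
 \tn{J_\alpha H}_p\le\big(\kappa_{4p}+c_p\kappa_{4p}^{1/2}\big)\tn{H}_{2p}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\dd M^\alpha_u=\mu_u\dd u+\nu_u\cdot\dd B_u$, and let $\gamma^i$ be the
$i$-th row of $\gamma$. For a simple letter, $\mu_u=b^i(t_q,u)$ and
$\nu_u=\gamma^i(t_q,u)$. For a bracket,
$\mu_u=\gamma^i(t_q,u)\cdot\gamma^j(t_{q'},u)$ and $\nu=0$. In both cases
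$\int\|\mu_u\|_{2p}\dd u$ and $\int\|\nu_u\|^2_{2p}\dd u$, taken over
$[0,t_{n-1}]$, are at most $\kappa_{4p}$; for a bracket this is the
Cauchy--Schwarz inequality. By the inequalities of Minkowski and H\"older,
\[
 \Big\|\int_0^{t_{n-1}}|H\mu|\dd u\Big\|_p\le\kappa_{4p}\tn{H}_{2p},\qquad
 \Big\|\int_0^{t_{n-1}}|H\nu|^2\dd u\Big\|_{p/2}\le\kappa_{4p}\tn{H}_{2p}^2 .
\]
So the integral exists, and BDG gives~\eqref{eq:Jbound}. By (P), the integral up
to time $s$ is progressive with parameter $(t_0,\dots,t_{n-1})$. Setting
$s=t_{n-1}$ shows that $J_\alpha H\in\cX_{n-1}$. Finally, \eqref{eq:Jbound}
applied to a difference shows that $J_\alpha H$ does not depend on the version of
$H$.
\end{proof}

We may therefore form $J_w=J_{\alpha_1}\cdots J_{\alpha_n}:\cX_n\to\cX_0$. Rename
the times as $r_\ell=t_{\bar\ell}$, so that $r_{n+1}=t_0=:t$. Then
$M^{\alpha_{\bar\ell}}$ is the integrator $\cZ^{r_{\bsigma(\ell)},i_\ell}$ of
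\cite[Definition~2.26]{CHPP}, namely $Z^{r_{\sigma_1(\ell)},i}$ if $i_\ell=i$ and
$[Z^{r_{\sigma_1(\ell)},i},Z^{r_{\sigma_2(\ell)},j}]$ if $i_\ell=[i,j]$. An
iterated It\^o integral is by definition computed from $r_1$ outwards, so
\begin{equation}\label{eq:Jw}
 (J_wH)(t)=\int_{\Delta^n_{0,t}}H(t,r_n,\dots,r_1)
 \prod_{\ell=1}^n\dd\cZ^{r_{\bsigma(\ell)},i_\ell}_{r_\ell}.
\end{equation}
The signature coordinate $\bZ^\ba_{0,t}$ is this integral for $H=1$. If
$\gamma=0$, then~\eqref{eq:Jw} is an absolutely convergent Lebesgue integral over
the simplex, by Lemma~\ref{lem:J} for $|H|$ and the drifts $|b^i|$.

\section{The Taylor expansions}

Let $Y$ be any progressive process that satisfies~\eqref{eq:sve} a.s.\ for each
$t$. Define $Y^\tau_s$ by~\eqref{eq:twoparam} and (P). Then $Y^u_u=Y_u$ a.s.\ for
each $u$, hence $\dd u\otimes\PP$-almost everywhere, so we may replace $Y_u$ by
$Y^u_u$ in~\eqref{eq:twoparam}.

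\subsection{Volterra SDEs and CDEs}\label{sec:main}

By Example~\ref{ex:drivers}, the next theorem contains
\cite[Theorems~3.1 and~3.5]{CHPP}.

\begin{theorem}\label{thm:main}
Let $Z$ be admissible, $N\ge0$ and $f\in C^{2N+2}_b(\RR^k;\RR)$. For every
$t\in[0,T]$, almost surely,
\[
 f(Y_t)=f(\xi)+\sum_{n=1}^N\sum_{\ba\in\Lambda^n_\bbA}
 \bV^\ba(f)(\xi)\,\bZ^\ba_{0,t}+R^N(t),
\]
where, with $r_{N+2}=t$,
\begin{equation}\label{eq:remainder}
 R^N(t)=\sum_{\ba\in\Lambda^{N+1}_\bbA}\int_{\Delta^{N+1}_{0,t}}
 \bV^\ba(f)\big(Y^{r_1}_{r_1},\dots,Y^{r_{N+1}}_{r_1},Y^t_{r_1}\big)
 \prod_{\ell=1}^{N+1}\dd\cZ^{r_{\bsigma(\ell)},i_\ell}_{r_\ell}.
\end{equation}
If $\gamma=0$, the same holds for $f\in C^{N+1}_b$, with $\Lambda_\cA$ in place
of $\Lambda_\bbA$.
\end{theorem}

\begin{proof}
For a bounded continuous function $G$ of $x_0,\dots,x_n$, define
$\langle G\rangle\in\cX_n$ by
\[
 \langle G\rangle(\bt)=G\big(Y^{t_0}_{t_n},\dots,Y^{t_n}_{t_n}\big).
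\]
Fix $\bt\in\TT_n$. On $[0,t_n]$, the process
$u\mapsto(Y^{t_0}_u,\dots,Y^{t_n}_u)$ is a continuous semimartingale started at
$(\xi,\dots,\xi)$, with $\dd Y^{t_q}_u=\sum_iV_i(Y^u_u)\dd M^{(i,q)}_u$ for
$0\le q\le n$. For $G\in C^2_b$, It\^o's formula therefore reads
\begin{equation}\label{eq:ito}
 \langle G\rangle=G(\xi)+\sum_{\alpha\in A_{n+1}}J_\alpha\langle D_\alpha G\rangle
 \qquad\text{in }\cX_n .
\end{equation}
Indeed, the simple letters give the first-order terms and the brackets give the
second-order terms.

Put $\rho_n=\sum_{w\in W_n}J_w\langle D_wf\rangle$. If $w\in W_n$ and $n\le N$,
then $D_wf\in C^2_b$. Take $G=D_wf$ in~\eqref{eq:ito}, apply $J_w$, and sum over
$w$. Since $J_wJ_\alpha=J_{w\alpha}$ and $D_\alpha D_w=D_{w\alpha}$, we get
\[
 \rho_n-\rho_{n+1}=\sum_{w\in W_n}D_wf(\xi)\,J_w1 .
\]
Now sum over $n=0,\dots,N$. We have $\rho_0(t)=f(Y_t)$, and the term $n=0$ on the
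right is $f(\xi)$. By Lemma~\ref{lem:D} and~\eqref{eq:Jw}, the other terms are
$\bV^\ba(f)(\xi)\bZ^\ba_{0,t}$, and $\rho_{N+1}(t)=R^N(t)$.

If $\gamma=0$, the paths $u\mapsto Y^\tau_u$ are absolutely continuous. The chain
rule then gives~\eqref{eq:ito} for $G\in C^1_b$, with $S_{n+1}$ in place of
$A_{n+1}$. Only simple letters occur, so $f\in C_b^{N+1}$ suffices.
\end{proof}

\begin{remark}
Boundedness of $f$, $V$ and their derivatives only served to place the integrands
in the spaces $\cX_n$. Polynomial growth is therefore enough when
$\sup_t\|Y_t\|_p<\infty$ for all $p$, because Lemma~\ref{lem:J} then bounds all
moments of $Y^\tau_s$ uniformly.
\end{remark}

\subsection{Path-dependent functionals}\label{sec:functional}

Let $F(s,\eta)$ be a functional of a time $s$ and a c\`adl\`ag path $\eta$ in
$\RR^k$ stopped at $s$. Its horizontal derivative $\partial_0F$ is the right
derivative of $h\mapsto F(s+h,\eta)$ at $0$. Its vertical derivative
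$\partial_lF$, $l\in[k]$, is the derivative of
$h\mapsto F(s,\eta+he_l\mathbf 1_{[s,T]})$ at $0$. We write $F\in C^{a,c}_b$ if
every composition of at most $a$ horizontal and at most $c$ vertical derivatives
of $F$ exists, is bounded, and is continuous for the metric
$|s-s'|+\|\eta-\eta'\|_\infty$. The functional It\^o formula~\cite{Dupire,CF}
states that, for $\Phi\in C^{1,2}_b$ and a continuous semimartingale $U$,
\begin{equation}\label{eq:fito}
 \dd\Phi(u,U_{\cdot\wedge u})=\partial_0\Phi\dd u+\sum_l\partial_l\Phi\dd U^l_u
 +\tfrac12\sum_{l,l'}\partial_l\partial_{l'}\Phi\dd[U^l,U^{l'}]_u .
\end{equation}

As in \cite[Section~3.3]{CHPP}, let $\bbA_0=\bbA\cup\{0\}$. The new letter has
$|0|=1$, integrator $\dd r$ and coefficient $\mathsf V_0=1$. In~\eqref{eq:Va},
the variable $y_{n+1}$ is now a pair $(s,\eta)$, and the derivatives in it are
vertical. The letter $0$ contributes the derivative $\partial_0$, which
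annihilates the vector fields. Derivatives of $F$ are composed in the order
written in~\eqref{eq:Va}, with $\ell=n$ acting first.

\begin{theorem}\label{thm:functional}
Let $Z$ be admissible and $F\in C^{N+1,2N+2}_b$, and let $\boldsymbol\xi$ be the
constant path $\xi$. For every $t\in[0,T]$, almost surely,
\[
 F(t,Y^t_{\cdot\wedge t})=F(0,\boldsymbol\xi)
 +\sum_{n=1}^N\sum_{\ba\in\Lambda^n_{\bbA_0}}
 \bV^\ba(F)\big(\xi,\dots,\xi,(0,\boldsymbol\xi)\big)\,\bZ^\ba_{0,t}+R^N(t).
\]
Here $R^N$ is~\eqref{eq:remainder} with $\bbA_0$, $F$ and
$(r_1,Y^t_{\cdot\wedge r_1})$ in place of $\bbA$, $f$ and $Y^t_{r_1}$.
\end{theorem}

\begin{proof}
An index contributes only if $\sigma_1(\ell)=n+1$ whenever $i_\ell=0$. So we let
$x_0=(s,\eta)$ and add a single letter $0$ to each $A_n$, with $D_0=\partial_0$
and $M^0_u=u$. Lemma~\ref{lem:D} still holds, since its proof does not reorder
derivatives. Also $\tn{J_0H}_p\le T\tn{H}_p$.

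In the definition of $\langle G\rangle$, take
$x_0=(t_n,Y^{t_0}_{\cdot\wedge t_n})$. To obtain a progressive version,
interpolate this path linearly at the times $jt_n/L$, $0\le j\le L$, evaluate
$G$, and take the upper limit as $L\to\infty$.

For $w$ of length $n\le N$, the function $G=D_wF$ is a finite sum of products
$\Phi(x_0)g(x_1,\dots,x_n)$ with $\Phi\in C^{1,2}_b$ and $g\in C_b^\infty$.
Apply~\eqref{eq:fito} to $\Phi$, It\^o's formula to $g$, and integrate by parts.
This gives~\eqref{eq:ito} with the enlarged alphabet and with initial value
$G((0,\boldsymbol\xi),\xi,\dots,\xi)$. The covariation of the two factors
supplies the brackets in which exactly one of the two letters has $q=0$. The
telescoping sum is unchanged.
\end{proof}

\subsection{Moment and remainder bounds}\label{sec:bounds}

Let $\kappa_p(t)$ be the constant $\kappa_p$ with $T$ replaced by $t$. The
signature $\bZ^\ba_{s,t}$ is the integral~\eqref{eq:Jw} with $H=1$, taken over
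$\Delta^n_{s,t}$.

\begin{corollary}\label{cor:bounds}
In the setting of Theorem~\ref{thm:main}, let $p\ge2$, $n\le N+1$ and
$\ba\in\Lambda^n_\bbA$. Put
$\varepsilon(t)=\kappa_P(t)+\kappa_P(t)^{1/2}$ with $P=2^{N+2}p$. There is a
constant $C$, depending only on $N$, $p$, $f$ and $V$, such that for
$0\le s\le t\le T$,
\[
 \|\bZ^\ba_{s,t}\|_p\le C\varepsilon(t)^n,\qquad
 \|R^N(t)\|_p\le C\varepsilon(t)^{N+1}.
\]
\end{corollary}

\begin{proof}
Take $T=t$ and apply~\eqref{eq:Jbound} once for each letter in $J_w1$ and in
$J_w\langle D_wf\rangle$. For $\bZ^\ba_{s,t}$, first multiply $b$ and $\gamma$ by
$\mathbf 1_{\{u\ge s\}}$, which does not increase $\kappa_P$.
\end{proof}

For example, suppose that $|K(\tau,u)|\le c(\tau-u)^{h-1/2}$ with $0<h\le1/2$ in
Example~\ref{ex:drivers}(a). Then $\|R^N(t)\|_p=O(t^{(N+1)h})$ as
$t\downarrow0$.

\appendix

\section{A kernel with an unbounded diagonal}\label{sec:example}

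The Kolmogorov--Chentsov argument in the proof of \cite[Theorem~2.29]{CHPP}
requires a positive H\"older exponent in the upper parameter, whereas
\cite[Theorem~3.5]{CHPP} assumes none. The following example shows that, without
such an assumption, the running suprema estimated there can be infinite.

Take $T=m=d=1$ and $X=B$. For $j\ge1$, let $P_j=(1-2^{-j},1-2^{-j-1}]$ and
$Q_j=(2^{-j-1},2^{-j}]$, and set
\[
 K(\tau,u)=1+\sum_{j\ge1}2^{(j+1)/2}\,\mathbf 1_{P_j}(\tau)\,\mathbf 1_{Q_j}(u).
\]
Then $\int_0^\tau K(\tau,u)^2\dd u\le4$ for all $\tau$. For $u\in P_j$ we have
$Z^u_u=B_u+g_j$, where the variables
$g_j=2^{(j+1)/2}(B_{2^{-j}}-B_{2^{-j-1}})$ are independent and standard normal.
Hence $\operatorname{ess\,sup}_{u\le1}|Z^u_u|=\infty$ almost surely. The
second-level coordinate with word $11$ and $\sigma_1(\ell)=\ell+1$ equals
$\int_0^1Z^u_u\dd B_u$, so its integrand is a.s.\ unbounded.
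Corollary~\ref{cor:bounds} applies nonetheless, and it gives the moment assertion
of \cite[Theorem~2.29]{CHPP} for H\"older exponent zero as well.

\end{document}
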